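\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\co}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\h}{\mathfrak h}
\newcommand{\T}{\mathsf T}
\newcommand{\bv}{\mathbf v}
\newcommand{\CH}{\widehat{\mathrm{CH}}}
\newcommand{\adeg}{\widehat{\deg}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\mathrm{tr}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
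\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{BigThm}{Theorem}
\newtheorem{BigCor}[BigThm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Hyp}[BigThm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\theBigThm}{\Alph{BigThm}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{Numerical modularity of CM cycles on Shimura surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard constructed codimension two arithmetic cycles of complex multiplication points on the integral model of a quaternionic Shimura surface, intersected them with one embedded Shimura curve, and asked whether their generating series is a Hilbert modular form of weight $3/2$. We prove that the series is modular modulo numerical equivalence: its intersection with every hermitian line bundle is a Hilbert modular form. No prime is inverted and no coefficient is omitted. As corollaries we obtain a theorem of Gross--Kohnen--Zagier type for the heights of these cycles, and a nonvanishing criterion for the arithmetic theta lift.
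\end{abstract}

\maketitle

\section{Introduction}

Let $B_0$ be an indefinite quaternion division algebra over $\Q$ of discriminant $D$. Fix a maximal order $\co_{B_0}$, and let $\M_0$ be the arithmetic surface which classifies abelian surfaces with an action of $\co_{B_0}$. Kudla, Rapoport and Yang \cite{KRY} construct on $\M_0$ arithmetic divisors $\widehat{\ZZ}(m,w)$, indexed by integers $m$, and arithmetic zero cycles $\widehat{\ZZ}(T,\bv)$, indexed by half-integral symmetric $2\times2$ matrices $T$. They prove that the divisors are the coefficients of a modular form of weight $3/2$, and that
\[
\widehat\phi_2=\sum_T\adeg\,\widehat{\ZZ}(T,\bv)\,q^T
\]
is the derivative at $s=0$ of a Siegel Eisenstein series $\E_2(\,\cdot\,,s,B_0)$ of genus two.

Now let $F$ be a real quadratic field, with discriminant $d_F$, different $\mathfrak D$ and nontrivial automorphism $\sigma$. Put $B=B_0\otimes F$ and $\co_B=\co_{B_0}\otimes\co_F$. We keep the standing assumption of Howard's papers \cite{H1,H2}.

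\begin{Hyp}\label{hyp}
The primes dividing $D$ are split in $F$.
\end{Hyp}

Polarized abelian fourfolds with an action of $\co_B$ are classified by an arithmetic threefold $\M$, which contains $\M_0$. For totally positive $\alpha\in\co_F$, Howard attaches a codimension two arithmetic class $\widehat{\Y}(\alpha,v)$ to the locus $\Y(\alpha)$ of fourfolds with complex multiplication by $\co_F[\sqrt{-\alpha}]$. On the analytic side, a $\Z$-basis $\varpi_1,\varpi_2$ of $\co_F$ embeds the product $\h^2$ of two upper half planes in the Siegel half space, by
\begin{equation}\label{embedding}
\tau=(\tau_1,\tau_2)\mapsto(\varpi_i\varpi_j\tau_1+\varpi_i^\sigma\varpi_j^\sigma\tau_2)_{i,j}.
\end{equation}
The pullback of $\widehat\phi_2$ is a Hilbert modular form $\widehat\phi_F=\sum_\alpha c(\alpha,v)q^\alpha$, where $v=\mathrm{Im}(\tau)$. The main theorem of \cite{H1} is the formula
\begin{equation}\label{howard}
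\adeg_{\M_0}\widehat{\Y}(\alpha,v)=c(\alpha,v)
\end{equation}
for totally positive $\alpha$ such that $F(\sqrt{-\alpha})/\Q$ is not biquadratic. In \cite{H2} it is extended to the biquadratic case, provided that $2$ splits in $F$ and $\alpha$ is prime to $\mathfrak D$.

Formula \eqref{howard} concerns a single linear functional on the arithmetic Chow group. Howard proposed that, once the missing coefficients are defined, the series
\[
\widehat\theta(\tau)=\sum_{\alpha\in\co_F}\widehat{\Y}(\alpha,v)\,q^\alpha
\]
should itself be modular. In \cite{H2} he identifies this as the hardest remaining step toward a Gross--Zagier formula for $\M$. We prove that the intersection of $\widehat\theta$ with \emph{every} arithmetic divisor is modular.

Two preparations are needed. First, although $\M$ is treated as regular in \cite{H1}, it has finitely many ordinary double points above the primes dividing $D$. We work on their blow-up $\X$, which is regular, and write $\X_0$ for the strict transform of $\M_0$. Second, in \S\ref{S:cycles} we define $\widehat{\Y}(\alpha,v)\in\CH^2(\X)$ for all $\alpha\in\co_F$. For totally positive $\alpha$ this class lifts Howard's. For $\alpha=0$ it is the second arithmetic Chern class of an obstruction bundle.

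Let $D_o$ be the odd part of $D$. Let $\mathcal A$ be the space of smooth functions of moderate growth on $\h^2$ which transform like $(\sum_{\beta\in\co_F}q^{\beta^2})^3$ under
\[
\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(F): a,d\in\co_F,\ b\in\mathfrak D^{-1},\ c\in4D_o\mathfrak D\right\}.
\]
This space of Hilbert modular forms of weight $3/2$ contains $\widehat\phi_F$ \cite[\S5.2]{H1}. A Hecke algebra $\mathbb T$, defined in \S\ref{SS:hecke}, acts on it. We write $\Theta_\infty(\tau)$ for the Kudla--Millson theta form on $\M(\C)$; see \S\ref{SS:infinity}.

\begin{BigThm}\label{main}
For every hermitian line bundle $\LL$ on $\X$, the series
\[
\Phi_\LL(\tau)=\sum_{\alpha\in\co_F}\adeg\big(\widehat{\Y}(\alpha,v)\cdot\widehat c_1(\LL)\big)\,q^\alpha
\]
converges and belongs to $\mathcal A$. More precisely,
\begin{equation}\label{structure}
\Phi_\LL=\widehat\phi_F|\T+\sum_{p\mid D}\vartheta_p\log p+\int_{\M(\C)}G\,\Theta_\infty .
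\end{equation}
Here $\T\in\mathbb T$ depends only on the generic fiber of $\LL$, each $\vartheta_p$ is a rational linear combination of theta series of totally definite ternary lattices, and $G$ is an integrable function.
\end{BigThm}

It follows that the arithmetic degree of $\widehat\theta$ along any divisor of $\X$ is modular. By taking norms, the theorem also applies to line bundles defined over the integers of any number field.

For line bundles of degree zero the Green currents can be made to drop out. What remains is a statement about heights, analogous to the theorem of Gross, Kohnen and Zagier on Heegner points. Let $[\Y(\alpha)]^\vir$ be the one-cycle underlying $\widehat{\Y}(\alpha,v)$.

\begin{BigCor}\label{heights}
Suppose that the generic fiber of $\LL$ has degree zero against the canonical bundle, and that the curvature of $\LL$ is harmonic. Then there is a constant $c_\LL$ such that
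\[
c_\LL+\sum_{\alpha\gg0}h_\LL\big([\Y(\alpha)]^\vir\big)\,q^\alpha
\]
is a holomorphic Hilbert modular form of weight $3/2$.
\end{BigCor}

For a holomorphic cusp form $f\in\mathcal A$, let $L(f,s,B_0)$ be the Petersson product of the pullback of $\E_2(\,\cdot\,,s,B_0)$ with $f$.

\begin{BigCor}\label{lift}
The Petersson product of $\widehat\theta$ with $f$ is a class $\widehat\Theta(f)$ in $\CH^2(\X)\otimes\C$ modulo numerical equivalence, and
\[
\adeg_{\X_0}\widehat\Theta(f)=L'(f,0,B_0).
\]
If $f$ is a $\mathbb T$-eigenform orthogonal to the theta series of Proposition \ref{vertical}, then $\widehat\Theta(f)$ is numerically nontrivial if and only if $L'(f,0,B_0)\ne0$.
\end{BigCor}

We do not prove that $\widehat\theta$ is modular in the arithmetic Chow group itself. That would force the zero cycles $\Y(\alpha)_\Q$ to span a finite dimensional subspace of $\mathrm{CH}^2(\M_\Q)_\Q$, and modularity in this last group is available only under the Beilinson--Bloch conjecture \cite{Ku21}. The conjectures of Gillet and Soul\'e \cite{GS94} predict that, with real coefficients, nothing is lost in passing to numerical equivalence.

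As in \cite[Chapter 4]{KRY}, we treat vertical, archimedean and horizontal divisors separately. The first two kinds give theta series (\S\ref{S:vertical}). On a Shimura curve the horizontal part rests on Borcherds products, which are not available for our cycles. We show instead that $\LL\mapsto\Phi_\LL$ commutes with Hecke operators over $\Z$, and that the part of $\Pic(\M_\Q)_\Q$ seen by $\widehat\theta$ is generated over $\mathbb T$ by the single curve $\M_0$ (\S\ref{S:hecke}). The second fact draws on the work of Harder--Langlands--Rapoport \cite{HLR}, Jacquet--Lai \cite{JL} and Lai \cite{Lai} on the Tate conjecture. The argument needs \eqref{howard} for every $\alpha$, and \S\ref{S:pullback} supplies a proof. It combines the local equations of Kudla--Rapoport \cite{KR} with an idea used in \cite{BHY,HM}: the normal bundle of a special cycle can be read off from Grothendieck--Messing theory.

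There is related work in two other directions. In \cite{Ya,BKY} a CM cycle is fixed and the divisor varies. The series of \cite{BBK,HM,CZ} are indexed by rational numbers or rational matrices, and their coefficients do not involve the non-biquadratic cycles $\Y(\alpha)$.

\subsection{Notation}
Let $L_0$ and $L=L_0\otimes\co_F$ be the trace zero elements of $\co_{B_0}$ and $\co_B$, with quadratic form $Q(x)=-x^2$. Both are anisotropic. Let $\Gamma_0$ and $\Gamma$ be the groups of norm one units of these orders. We identify $B_0\otimes\R=M_2(\R)$, so that $\M_0(\C)=[\Gamma_0\backslash\h]$ and $\M(\C)=[\Gamma\backslash\h^2]$. The two real components of $x\in B\otimes\R$ are $x_1$ and $x_2$.

The imaginary part $\bv$ of \eqref{embedding} is the Gram matrix of the form $\beta\mapsto v_1\beta_1^2+v_2\beta_2^2$ on $\co_F$, so $\det\bv=v_1v_2d_F$. Let $\Sigma(\alpha)$ be the set of half-integral $T$ with $\sum T_{ij}\varpi_i\varpi_j=\alpha$. By \cite[Lemma 5.2.1]{H1},
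\[
c(\alpha,v)=\sum_{T\in\Sigma(\alpha)}\adeg\,\widehat{\ZZ}(T,\bv).
\]
Chow groups have rational coefficients. Lengths, sums and integrals on stacks are weighted by the inverse orders of automorphism groups.

\section{Arithmetic intersection theory}

In this section $\X$ is any three dimensional arithmetic stack in the sense of \cite[\S2.3]{H1}. In particular it is regular, and flat and proper over $\Z$. For products and pullbacks on stacks see \cite{Gi}. An equality of real numbers can be tested modulo $\sum_{p\mid n}\Q\log p$ for two coprime values of $n$. We may therefore carry out calculations on finite \'etale covers by schemes over $\Z[1/n]$, as in \cite[\S6.3]{BBK}.

\subsection{Heights}
For $\widehat z=(Z,g)\in\CH^2(\X)$ put $\omega(\widehat z)=dd^cg+\delta_Z$. If $\LL$ is a hermitian line bundle, then
\begin{equation}\label{pairing}
\langle\widehat z,\LL\rangle=\adeg\big(\widehat z\cdot\widehat c_1(\LL)\big)=h_\LL(Z)+\frac12\int_{\X(\C)}g\wedge c_1(\LL).
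\end{equation}
A class is \emph{numerically trivial} if it pairs to zero with every $\LL$. If $\LL=\co(\E)$ for an effective divisor $\E$, and $G=-\log\|1\|^2$, then the arithmetic degree along $\E$ is
\begin{equation}\label{along}
\adeg_\E\,\widehat z=\langle\widehat z,\LL\rangle-\frac12\int_{\X(\C)}G\,\omega(\widehat z).
\end{equation}
For regular $\E$ this is the arithmetic degree of the pullback of $\widehat z$ \cite[\S2.3]{BGS}.

\subsection{Virtual cycles}

\begin{Def}\label{obstructed}
A \emph{cycle with obstruction theory} consists of a finite unramified morphism $\Y\to\X$ with $\Y_\Q$ \'etale over $\Q$, a rank two vector bundle $\N$ on $\Y$, and a surjection $o:\N^\vee\to J/J^2$ onto the conormal sheaf. We allow $\N$ and $o$ to be undefined at finitely many closed points near which $\dim\Y\le1$.
\end{Def}

\'Etale locally $\Y$ is a closed subscheme with ideal $J$, and $o$ lifts to a pair of generators $f_1,f_2$ of $J$. Let $K$ be their Koszul complex. Two lifts differ by a matrix congruent to $1$ modulo $J$, and this matrix is unique up to Koszul boundaries. So the homology sheaves of $K$, and those of its restriction to a divisor, glue to sheaves on $\Y$.

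Write $f_i=dg_i$ with $g_1,g_2$ coprime. Let $\Delta\subset\Y$ be defined by $d$, and let $\Y'\subset\Y$ be defined by $g_1,g_2$. The relations between $f_1$ and $f_2$ are the multiples of $(g_2,-g_1)$. Hence
\begin{equation}\label{koszul}
H_0(K)=\co_\Y,\qquad H_1(K)=\det\N^\vee(\Delta)|_\Delta,\qquad H_2(K)=0.
\end{equation}
In the Grothendieck group of coherent sheaves on $\Y$, the class $[H_0]-[H_1]$ is therefore supported in dimension one. Its cycle class is
\[
[\Y]^\vir=[\Y']+c_1\big(\det\N(-\Delta)\big)\cap[\Delta].
\]
The second term is vertical. Thus $[\Y]^\vir$ and a Green current for $\Y_\Q$ determine a class in $\CH^2(\X)$.

For a coherent sheaf $\mathcal F$ on $\Y$ with metrics at the complex points, let $\widehat\chi(\mathcal F)$ be the arithmetic degree of $\det R\Gamma(\Y,\mathcal F)$. If $\mathcal F$ is supported in characteristic $p$, this is $\chi(\mathcal F)\log p$.

\begin{Lem}\label{height lemma}
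Let $\E$ be an effective divisor avoiding the points where $\N$ is undefined, and let $\LL$ and $G$ be as in \eqref{along}. Put $\HH_i=H_i(K|_\E)$. At a complex point $P$ of $\Y$ lying on $\E$, metrize these sheaves through $\HH_{0,P}=\C$ and $\HH_{1,P}=\mathrm{Tor}_1(\co_P,\co_\E)=\LL_P^{-1}$. Then
\[
h_\LL([\Y]^\vir)=\sum_i(-1)^i\widehat\chi(\HH_i)+\frac12\sum_{P\in\Y(\C),\ P\notin\E}G(P).
\]
\end{Lem}

\begin{proof}
If a class $c$ is supported in dimension one, then $\widehat\chi(c)-\widehat\chi(c\otimes\LL^{-1})$ is the height of its cycle. Indeed, the difference is additive and independent of the metric on $c$, and for an integral curve the assertion is Riemann--Roch. Apply this to $c=[H_0(K)]-[H_1(K)]$, and use the long exact sequence of
\[
0\to K\otimes\LL^{-1}\to K\to K|_\E\to0.
\]
At a complex point on $\E$ the nonzero maps in that sequence are isometries. At any other complex point the only nonzero map is $\LL_P^{-1}\to\C$, which has norm $e^{-G(P)/2}$.
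\end{proof}

\begin{Rem}\label{determinant}
Suppose that $\E$ is regular and flat over $\Z$, and let $Z$ be the divisorial part of $\Y\times_\X\E$. The argument for \eqref{koszul} gives $\HH_1=\det\N^\vee(Z)|_Z$ and $\HH_2=0$. At $P\in Z(\C)$ we obtain an isomorphism $\LL_P\cong\det\N_P\otimes(T_P\E)^{-1}$. Up to sign it is induced by the determinant of $o^\vee:T_P\X\to\N_P$. To see this, take $f_2$ to be an equation of $\E$.
\end{Rem}

\section{The Shimura surface and its arithmetic cycles}\label{S:cycles}

\subsection{Integral models}\label{SS:models}
We use the moduli problems of \cite[\S3.1]{H1}. The stack $\M$ classifies abelian fourfolds $A$ with an action of $\co_B$ satisfying the Kottwitz condition, and a compatible polarization $\lambda$ with kernel $A[\mathfrak D]$. It is proper and flat over $\Z$ with geometrically connected fibers, and $A_0\mapsto A_0\otimes\co_F$ is a closed immersion $\M_0\to\M$.

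Over $\Z[1/D]$ the stack $\M$ is regular, and its fibers are geometrically normal, hence integral \cite{DP}. There it is smooth, and satisfies Rapoport's freeness condition on $\Lie(A)$, outside a finite set $S$ of closed points. The set $S$ lies above $d_F$ and is disjoint from $\M_0$.

Let $p\mid D$, put $W=W(\overline{\mathbb F}_p)$, and let $\Omega$ be Drinfeld's formal upper half plane over $W$. Let $\overline B$ be the totally definite quaternion algebra over $F$ of discriminant $(D/p)\co_F$. By \cite[\S4.1]{H1} and strong approximation, the formal completion of $\M_W$ is
\begin{equation}\label{CD}
[\overline\Gamma\backslash(\Omega\times_W\Omega)],
\end{equation}
where $\overline\Gamma$ is the group of norm one units in a maximal $\co_F[1/p]$-order of $\overline B$. The image of the diagonal is $\M_0$. At a pair of nodes the complete local ring is
\[
W[[x_1,y_1,x_2,y_2]]/(x_1y_1-p,\ x_2y_2-p),
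\]
an ordinary double point. The blow-up $\X$ of all these points is regular. The strict transform $\X_0$ is the blow-up of $\M_0$ at its nodes.

For $\alpha\ne0$, the stack $\Y(\alpha)$ classifies objects of $\M$ with a trace zero $\co_B$-linear endomorphism $t$ such that $Q(t)=\alpha$. It is finite and unramified over $\M$, and is empty unless $\alpha\gg0$. Its generic fiber is \'etale, and it has dimension at most one over $\Z[1/D]$ \cite[Lemma 3.1.3, Proposition 3.3.1]{H1}. On $\M_0$ one has in the same way $\ZZ(m)$, classifying one trace zero endomorphism $s$ with $Q(s)=m$, and $\ZZ(T)$, classifying pairs $(s_1,s_2)$ with moment matrix $T$. Writing $t=s_1\varpi_1+s_2\varpi_2$ gives
\begin{equation}\label{decomp}
\Y(\alpha)\times_\M\M_0=\bigsqcup_{T\in\Sigma(\alpha)}\ZZ(T).
\end{equation}

\subsection{The obstruction bundle}
Let $H$ be the first de Rham homology of the universal object over $\M\smallsetminus S$, with Hodge filtration $\Fil\subset H$. Put $E=\End_{\co_B\otimes\co}(H)$, and let $\N$ be the quotient of $E$ by the subsheaf of sections which preserve $\Fil$. Define $\N_0$ on $\M_0$ in the same way.

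Let $\Y^\flat(\alpha)\subset\Y(\alpha)$ be the locus where the image of $t$ in the pullback of $\N$ vanishes. We will see that it equals $\Y(\alpha)$ over $\Z[1/D]$, and we define it by this equality above $S$. Define $\ZZ^\flat(m)$ and $\ZZ^\flat(T)$ likewise. Let $J$ be the ideal of $\Y^\flat(\alpha)$. Since $H$ is a crystal, $t$ extends canonically to a section of $E$ modulo $J^2$. The image of this section in $\N$ is a map
\[
o_t:\N^\vee|_{\Y^\flat(\alpha)}\to J/J^2.
\]

\begin{Lem}\label{obstruction}\
\begin{enumerate}
\item $\N$ is an invertible $\co_F\otimes\co$-module, and $\N|_{\M_0}=\N_0\otimes\co_F$.
\item The map $o_t$ is surjective. The decomposition \eqref{decomp} holds for $\Y^\flat$ and $\ZZ^\flat$, and $o_t$ restricts to $(o_{s_1},o_{s_2})$.
\item $\ZZ^\flat(m)$ is the divisorial part of $\ZZ(m)$, and $o_s$ identifies its normal bundle with $\N_0$.
\end{enumerate}
\end{Lem}

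\begin{proof}
Over $\Z[1/D]$, Morita equivalence and Rapoport's condition give $\N=\Hom_{\co_B\otimes\co}(\Fil,\Lie(A))$. Thus (a) holds, $\Y^\flat=\Y$, and the surjectivity of $o_t$ and $o_s$ is the Grothendieck--Messing theorem.

Now work over the complete local ring at a geometric point of characteristic $p\mid D$. The module $H$ is a sum of two parts, one for each prime of $F$ above $p$. Consider one of them. The unramified quadratic subring of $\co_{B_0}\otimes\Z_p$ splits it as $H^0\oplus H^1$, and a uniformizer $\Pi$ interchanges the summands. By \cite[Chapter 3]{RZ} there are bases in which $\Pi$ is $\mathrm{diag}(1,p)$ on $H^0$ and $\mathrm{diag}(p,1)$ on $H^1$. They can be chosen so that $\Fil$ is spanned by ${}^t(x,1)\in H^0$ and ${}^t(1,y)\in H^1$, where $xy=p$. An endomorphism commuting with $\Pi$ is a pair
\[
\begin{pmatrix}a&pb\\c&d\end{pmatrix},\qquad\begin{pmatrix}a&b\\pc&d\end{pmatrix}.
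\]
Over any base, this pair preserves $\Fil$ if and only if
\begin{equation}\label{equations}
xf=yf=0,\qquad\text{where } f=a-d+by-cx.
\end{equation}
As $x$ is not a zero divisor on $\M$ or on $\M_0$, the function $f$ identifies our part of $\N$, and also $\N_0$, with the structure sheaf. This proves (a).

Let $I$ be the ideal of $\Y(\alpha)$. Evaluate $f$ on the two parts of the extension of $t$ modulo $I^2$, and lift the results to elements $f_1,f_2$ of the local ring. Grothendieck--Messing theory and Nakayama's lemma give $I=(x_1f_1,y_1f_1,x_2f_2,y_2f_2)$. Hence $J=I+(f_1,f_2)=(f_1,f_2)$, and $o_t$ is surjective. The rest of (b) follows from (a) and linearity in $t$.

In the same way $\ZZ(m)$ has ideal $(x,y)f$ and $\ZZ^\flat(m)$ has ideal $(f)$. Here $(x,y)$ is the maximal ideal at a node, and is the unit ideal elsewhere. At every prime the equation of $\ZZ^\flat(m)$ is nonzero, because $\ZZ(m)_\Q$ is finite. So $o_s$ is a surjection of line bundles, which proves (c).
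\end{proof}

Thus $\Y^\flat(\alpha)\times_\M\X$ is a cycle with obstruction theory. We write $[\Y(\alpha)]^\vir$ for its virtual cycle.

\subsection{Metrics and Green currents}
For $z\in\h$ and a trace zero $x\in M_2(\R)$, put
\[
n_z=\begin{pmatrix}z&-z^2\\1&-z\end{pmatrix},\qquad R(x,z)=\frac{|\tr(xn_z)|^2}{2\,\mathrm{Im}(z)^2}.
\]
At the point $z$ of $\M_0(\C)$ we have $H=M_2(\C)$, and $\Fil$ is the kernel of $u\mapsto u\cdot{}^t(z,1)$. Right multiplication by $x$ gives a section $\overline x$ of $\N_0$ over $\h$, equal to $\tr(xn_z)$ in a suitable trivialization. For $x\neq0$ it has one zero $z(x)$ if $Q(x)>0$, and none otherwise. We metrize $\N_0$ by
\[
\|\overline x\|^2=2\pi e^\gamma R(x,z),
\]
where $\gamma$ is Euler's constant. Let $\mu$ be the hyperbolic area form divided by $2\pi$. Kudla's function $\xi(x)=\int_1^\infty e^{-2\pi uR(x,z)}u^{-1}du$ satisfies \cite[\S11]{Ku97}
\begin{equation}\label{green}
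dd^c\xi(x)+\delta_{z(x)}=\varphi(x),\qquad\varphi(x)=\big(4\pi(R+2Q(x))-1\big)e^{-2\pi R}\mu .
\end{equation}
Terms involving a point $z(x)$ which does not exist are always to be omitted. The function $\xi(x)+\log\|\overline x\|^2$ is smooth and vanishes at $z(x)$, and $\varphi(0)=c_1(\N_0)$.

Kudla, Rapoport and Yang give the Hodge bundle $\omega$ of $\M_0$ the metric
\[
\|\eta\|^2=\frac{1}{4\pi e^\gamma}\cdot\frac1{4\pi^2}\left|\int_{A_0(\C)}\eta\wedge\overline\eta\right|,
\]
and their constant term is $\widehat{\ZZ}(0,w)=-\widehat\omega-(0,\log(wD))$; see \cite[\S3.5 and Chapter 7]{KRY}.

\begin{Lem}\label{hodge}
There is an isomorphism $\N_0^\vee\cong\omega$, and $\widehat c_1(\N_0)=\widehat{\ZZ}(0,1)$.
\end{Lem}

\begin{proof}
Let $\delta\in\co_{B_0}$, with $\delta^2=-D$, be the element which defines the positive involution. The trace dual of $\co_{B_0}$ is $\delta^{-1}\co_{B_0}$. Let $\psi$ be the polarization form on $H$. In a local trivialization $H\cong\co_{B_0}\otimes\co$, the form $(u,u')=\psi(\delta u,u')$ is a unit multiple of $\tr(uu'^\iota)$. The bundle $\N_0^\vee$ is the saturated line in $\delta^{-1}\co_{B_0}\otimes\co$ of trace zero elements $n$ with $\Fil\cdot n=0$. For a generator $n$, the form $(un,u')$ is integral and alternating, kills $\Fil$, and is nonzero at every point. This gives $\N_0^\vee\cong\wedge^2\Lie(A_0)^\vee=\omega$.

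Over $\C$ we have $(u,u')=\pm2\pi i\,\tr(uu'^\iota)$. Hence $n_z$ maps to $\pm2\pi i\,dw_1\wedge dw_2$ in the coordinates ${}^t(w_1,w_2)=u\cdot{}^t(z,1)$. The period lattice has covolume $D\,\mathrm{Im}(z)^2$, so this form has squared norm $D\,\mathrm{Im}(z)^2/(\pi e^\gamma)$. The squared norm of $n_z$ in $\N_0^\vee$ is $\mathrm{Im}(z)^2/(\pi e^\gamma)$.
\end{proof}

Over $\h^2$ the bundle $\N$ is the sum of the two pullbacks of $\N_0$. Let $\N_v$ denote $\N$ with the orthogonal sum metric $v_1\|\cdot\|^2+v_2\|\cdot\|^2$. For nonzero $x\in L$, and for its multiples by elements of $(F\otimes\R)^\times$, define currents on $\h^2$ by
\begin{equation}\label{star}
\xi(x)=\xi(x_1)\boxtimes\delta_{z(x_2)}+\varphi(x_1)\boxtimes\xi(x_2),\qquad\varphi(x)=\varphi(x_1)\boxtimes\varphi(x_2).
\end{equation}
The first is the star product used in \cite[\S3.2]{H1}. The second also makes sense for $x=0$.

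\begin{Def}
For $\alpha\ne0$ put
\[
\widehat{\Y}(\alpha,v)=\Big([\Y(\alpha)]^\vir,\ \sum_{x\in L,\ Q(x)=\alpha}\xi(v^{1/2}x)\Big)\in\CH^2(\X),
\]
and put $\widehat{\Y}(0,v)=\widehat c_2(\N_v)$.
\end{Def}

The last class lies in $\CH^2(\X\smallsetminus S)$, which equals $\CH^2(\X)$ because $S$ has codimension three. It can be computed from line bundles. After base change to $\co_F$, the kernel of $\co_F\otimes\co_F\to\co_F$ presents $\N_v$ as an extension of two line bundles, split orthogonally over $\C$. Then $\widehat c_2(\N_v)$ is the product of their first Chern classes.

\begin{Rem}
Suppose $\alpha\gg0$. Over $\Z[1/D]$ the virtual cycle is the cycle of $\co_{\Y(\alpha)}$, as in \cite{H1}. At $p\mid D$, Howard takes on $\Omega\times\Omega$ the derived tensor product of the pullbacks of two special cycles on $\Omega$. Replacing these by their divisorial parts changes the product by a class of dimension zero, and gives our Koszul complex. So $[\Y(\alpha)]^\vir$ pushes forward to Howard's cycle on $\M$.
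\end{Rem}

\section{Pullback to the Shimura curve}\label{S:pullback}

\subsection{Archimedean integrals}
Choose an $\SL_2(\R)$-invariant Green function $G_0$ for the diagonal in $\h^2$, supported on pairs of points at distance at most $1$. Put $c_0=dd^cG_0+\delta_{\mathrm{diag}}$. For nonzero $x\in L$, let $\Gamma_x$ be its stabilizer in $\Gamma_0$, and abbreviate $\xi_k=\xi(v_k^{1/2}x_k)$, $\varphi_k=\varphi(v_k^{1/2}x_k)$ and $P_k=z(x_k)$. Define
\[
A(x)=\int_{[\Gamma_x\backslash\h^2]}\big(\xi(v^{1/2}x)\wedge c_0-G_0\,\varphi(v^{1/2}x)\big).
\]
The span of $x_1$ and $x_2$ is a rational subspace of $L_0\otimes\R$, hence nondegenerate. It follows that $R(x_1,z)+R(x_2,z)$ grows exponentially at infinity on $\Gamma_x\backslash\h$. This justifies the integrations by parts below.

\begin{Lem}\label{stokes}
We have
\[
A(x)=\int_{[\Gamma_x\backslash\h]}\xi_2\varphi_1+\frac1{|\Gamma_x|}\big(\xi_1-G_0(\cdot,P_1)\big)(P_2).
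\]
\end{Lem}

\begin{proof}
The function $u(z_2)=\int_\h G_0(\cdot,z_2)\varphi_1$ is smooth, and the integral of $c_0\wedge\varphi_1$ over the first variable is $dd^cu+\varphi_1$. By \eqref{green},
\[
\int\big((\varphi_1\boxtimes\xi_2)\wedge c_0-G_0\,\varphi_1\boxtimes\varphi_2\big)=\int\xi_2\varphi_1-\frac{u(P_2)}{|\Gamma_x|}.
\]
If $P_2$ exists, the remaining term of $A(x)$ is $|\Gamma_x|^{-1}\int_\h\xi_1c_0(\cdot,P_2)$. The function $k=\xi_1-G_0(\cdot,P_1)$ is smooth, with $dd^ck=\varphi_1-c_0(\cdot,P_1)$. Therefore
\[
\int_\h\xi_1c_0(\cdot,P_2)-u(P_2)=k(P_2)+\int_\h\big(G_0(\cdot,P_1)c_0(\cdot,P_2)-G_0(\cdot,P_2)c_0(\cdot,P_1)\big).
\]
The last integral vanishes, because an element of $\SL_2(\R)$ interchanges $P_1$ and $P_2$.
\end{proof}

\begin{Lem}\label{rank one}
Let $s\in L_0$ be nonzero, let $a_1,a_2>0$, and put $w=a_1+a_2$. Set $\epsilon=1/|\Gamma_s|$ if $Q(s)>0$, and $\epsilon=0$ otherwise. Then
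\[
\int_{[\Gamma_s\backslash\h]}\xi(a_2^{1/2}s)\varphi(a_1^{1/2}s)=\int_{[\Gamma_s\backslash\h]}\xi(w^{1/2}s)\varphi(0)+\epsilon\log(w/a_2).
\]
\end{Lem}

\begin{proof}
Call the left side $I(a_1,a_2)$. Write $\xi_a=\xi(a^{1/2}s)$, $\varphi_a=\varphi(a^{1/2}s)$ and $e_a=e^{-2\pi aR(s,z)}$. Then $a\partial_a\xi_a=-e_a$ and $a\partial_a\varphi_a=-dd^ce_a$. Using \eqref{green} we get
\[
\partial_1I=a_1^{-1}\Big(\epsilon-\int e_{a_1}\varphi_{a_2}\Big),\qquad\partial_2I=-a_2^{-1}\int e_{a_2}\varphi_{a_1}.
\]
The formula for $\varphi$ gives $a_2^{-1}e_{a_2}\varphi_{a_1}-a_1^{-1}e_{a_1}\varphi_{a_2}=(a_2^{-1}-a_1^{-1})\varphi_w$, and $\int\varphi_w=\epsilon$. Hence $\partial_1I-\partial_2I=\epsilon/a_2$. So $I+\epsilon\log a_2$ is constant on the line $a_1+a_2=w$. Now let $a_1\to0$.
\end{proof}

\subsection{The degree along the curve}
We recall the values of $\adeg\,\widehat{\ZZ}(T,\bv)$ from \cite[Chapter 6]{KRY}. For (a) and (b) see also \cite[\S5.1]{H1}. We say that $x=s_1\varpi_1+s_2\varpi_2\in L$ \emph{has matrix $T$} if $(s_1,s_2)$ has moment matrix $T$.
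\begin{enumerate}
\item If $T$ is positive definite with diagonal entries $m_1,m_2$, the value is the contribution of $\ZZ(T)\subset\ZZ(m_1)\times_{\M_0}\ZZ(m_2)$ to $\sum_p\chi(\co_{\ZZ(m_1)}\otimes^L\co_{\ZZ(m_2)})\log p$.
\item If $T$ is nonsingular and not positive definite, the value is $\frac12\sum_x\int_{[\Gamma_x\backslash\h]}\xi_1*\xi_2$. The sum is over the $\Gamma_0$-orbits of those $x\in L$ with matrix $T$.
\item If $T=m\cdot n\,{}^tn$ with $m\ne0$ and $n\in\Z^2$ primitive, put $w={}^tn\bv n$. The value is $\langle\widehat{\ZZ}(m,w),\widehat{\ZZ}(0,w^{-1}\det\bv)\rangle$. Here $\widehat{\ZZ}(m,w)$ is the divisor $\ZZ^\flat(m)$ with the Green function $\sum_{Q(s)=m}\xi(w^{1/2}s)$.
\item If $T=0$, the value is $\langle\widehat{\ZZ}(0,1),\widehat{\ZZ}(0,\det\bv)\rangle$.
\end{enumerate}

\begin{Prop}\label{pullback}
For every $\alpha\in\co_F$ we have $\adeg_{\X_0}\widehat{\Y}(\alpha,v)=c(\alpha,v)$.
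\end{Prop}

\begin{proof}
First let $\alpha=0$. The restriction of $\N_v$ to $\X_0$ is the tensor product of $\N_0$ with the lattice $\co_F$ metrized by $\bv$. Its second Chern class is
\[
\widehat c_1(\N_0)\cdot\big(\widehat c_1(\N_0)-(0,\log\det\bv)\big),
\]
whose degree is (d) by Lemma \ref{hodge}. A nonzero $T\in\Sigma(0)$ is indefinite, and contributes nothing to $c(0,v)$ because $L$ is anisotropic.

Now let $\alpha\ne0$. Metrize $\LL=\co(\X_0)$ by $G=\sum_{g\in\Gamma_0\backslash\Gamma}g^*G_0$. Unfolding \eqref{pairing} and \eqref{along} gives
\[
\adeg_{\X_0}\widehat{\Y}(\alpha,v)=h_\LL([\Y(\alpha)]^\vir)+\frac12\sum_{x\in\Gamma_0\backslash L,\ Q(x)=\alpha}A(x).
\]
We compute the height by Lemma \ref{height lemma}. At a point $P$ on $\X_0(\C)$ exactly one translate of $G_0$ is singular. From now on we metrize $\LL_P$ by that translate alone. The other translates, together with the terms $G(P)$ for $P\notin\X_0$, contribute
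\[
\frac12\sum_x\frac{G_0(P_1,P_2)}{|\Gamma_x|},
\]
summed over the orbits for which $P_1$ and $P_2$ exist and are distinct. This cancels the corresponding terms in Lemma \ref{stokes}. What is left splits into a sum over $T\in\Sigma(\alpha)$, by Lemma \ref{obstruction}(b).

If $T$ is positive definite, no $x\in L$ has matrix $T$. Along $\ZZ^\flat(T)$, the complex $K|_{\X_0}$ is the pullback of $\co_{\ZZ^\flat(m_1)}\otimes^L\co_{\ZZ^\flat(m_2)}$ from $\M_0$. Its Euler characteristic is unchanged by the blow-up, by the projection formula. It is also unchanged if $\ZZ^\flat(m_i)$ is replaced by $\ZZ(m_i)$, since the derived tensor product of a finite length module with a torsion module has Euler characteristic zero. We obtain (a).

If $T$ is nonsingular and not positive definite, then $\ZZ(T)$ is empty, and Lemma \ref{stokes} leaves exactly (b).

Finally let $T=m\cdot n\,{}^tn$. Put $\beta=n_1\varpi_1+n_2\varpi_2$ and $a_k=v_k\beta_k^2$, so that $w=a_1+a_2$. The vectors with matrix $T$ are the $x=\beta s$ with $s\in L_0$ and $Q(s)=m$. If $m<0$, Lemmas \ref{stokes} and \ref{rank one} give (c) at once.

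If $m>0$, then $t=\beta s$ identifies $\ZZ^\flat(T)$ with $\ZZ^\flat(m)$. Let $Z$ be its pullback to $\X_0$. By Remark \ref{determinant} and Lemma \ref{obstruction},
\[
\HH_0=\co_Z,\qquad\HH_1=\N_0^{-2}(Z)|_Z=\N_0^{-1}|_Z.
\]
So the contribution of $T$ to the height is
\[
h_{\N_0}(\ZZ^\flat(m))+\frac12\sum_{P\in Z(\C)}\log\|\iota_P\|^2,
\]
where $\iota_P:\LL_P\to\N_{0,P}$ is the resulting isomorphism. Let $\kappa$ be the derivative of $\overline s$ at $P=z(s)$. The map $o_t^\vee$ is diagonal with entries $\beta_1\kappa$ and $\beta_2\kappa$, and $\co_F$ has covolume $d_F^{1/2}$. Hence $\iota_P$ sends the normal vector $\partial/\partial z_1$ to $\pm\beta_1\beta_2d_F^{-1/2}\kappa$. It follows that
\[
\log\|\iota_P\|^2=\log(\beta_1^2\beta_2^2/d_F)+\ell,\qquad\ell=\lim_{z\to P}\big(\log\|\overline s(z)\|^2+G_0(z,P)\big).
\]
On the other hand $(\xi_1-G_0(\cdot,P))(P)=-\log a_1-\ell$. Lemmas \ref{stokes} and \ref{rank one} now give
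\[
A(\beta s)+\frac{\log\|\iota_P\|^2}{|\Gamma_s|}=\int_{[\Gamma_s\backslash\h]}\xi(w^{1/2}s)\,c_1(\N_0)+\frac1{|\Gamma_s|}\log\frac{w}{v_1v_2d_F}.
\]
Summing over $s$, the total contribution of $T$ is the intersection of $\widehat{\ZZ}(m,w)$ with $\widehat c_1(\N_0)-(0,\log(w^{-1}\det\bv))$. By Lemma \ref{hodge} this is (c).
\end{proof}

\section{Vertical divisors}\label{S:vertical}

The lattices in this section consist of the trace zero elements of Eichler orders of reduced discriminant dividing $D\co_F$. Such a lattice has level dividing $4D_o$, and its determinant agrees up to squares with that of the sum of three squares. Its theta series therefore have the multiplier system used to define $\mathcal A$.

\subsection{The archimedean fiber}\label{SS:infinity}
The curvature of $\widehat\theta$ is the Kudla--Millson theta form
\[
\Theta_\infty(\tau)=\sum_\alpha\omega\big(\widehat{\Y}(\alpha,v)\big)q^\alpha=\sum_{x\in L}\varphi(v^{1/2}x)\,q^{Q(x)}.
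\]

\begin{Lem}\label{archimedean}
For every integrable function $G$ on $\M(\C)$, the integral $\int G\,\Theta_\infty$ lies in $\mathcal A$ and is orthogonal to all holomorphic cusp forms.
\end{Lem}

\begin{proof}
Siegel's theta function
\[
v_1v_2\sum_{x\in L}e^{-2\pi(v_1R(x_1,z_1)+v_2R(x_2,z_2))}q^{Q(x)}
\]
is modular of parallel weight $-1/2$. Apply to it the two raising operators $2i\,\partial/\partial\tau_k-1/(2v_k)$. By \eqref{green}, the result multiplied by $4\mu\boxtimes\mu$ is $\Theta_\infty$. This proves modularity. The adjoint of a raising operator kills holomorphic forms, which proves orthogonality.
\end{proof}

\subsection{Fibers of bad reduction}

\begin{Prop}\label{vertical}
Let $\E$ be a component of the fiber of $\X$ at $p\mid D$, and give $\co(\E)$ the trivial metric. Then $\Phi_{\co(\E)}/\log p$ is a rational linear combination of theta series of trace zero lattices in Eichler orders of $\overline B$ of level dividing $p\co_F$. In particular $\Phi_{\co(\E)}\in\mathcal A$.
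\end{Prop}

\begin{proof}
The components of the special fiber of $\Omega$ are projective lines $\mathbb P_\Lambda$, indexed by the homothety classes of lattices $\Lambda\subset\Q_p^2$. For a trace zero $j\in M_2(\Q_p)$ with $Q(j)\ne0$, let $Z(j)\subset\Omega$ be the special cycle of \cite{KR}, and let $Z^\flat(j)$ be its divisorial part. We claim that $Z^\flat(j)\cdot\mathbb P_\Lambda$ equals
\begin{equation}\label{degree}
m_\Lambda(j)=2\cdot\mathbf 1_{\End(\Lambda)}(j)-\sum_{\Lambda'}\mathbf 1_{\End(\Lambda)\cap\End(\Lambda')}(j),
\end{equation}
where $\Lambda'$ runs over the $p+1$ neighbors of $\Lambda$.

We use the equations of \cite[\S3]{KR}; for $p=2$ see the appendix to \cite[\S11]{KRY04}. They say that $Z(j)\cap\mathbb P_\Lambda$ is empty unless $j\Lambda\subset\Lambda$, and that it is then the scheme of eigenlines of $j$ on $\Lambda/p\Lambda$. If $j$ is not a scalar modulo $p$, this scheme has degree $2$. By \eqref{equations}, passing to $Z^\flat(j)$ lowers the multiplicity by one at each node it contains. These nodes are the rational eigenlines, that is, the neighbors stable under $j$. If $j$ is a scalar modulo $p$, then $\mathbb P_\Lambda\subset Z^\flat(j)$. By the proof of Lemma \ref{obstruction}(c), the intersection number is then $\deg\N_0|_{\mathbb P_\Lambda}$. This is $2-(p+1)$, because $\N_0^\vee\cong\omega$ is the relative dualizing sheaf \cite[Proposition 3.2]{KRY04}. The claim follows, and we also see that $\deg\N_0|_{\mathbb P_\Lambda}=m_\Lambda(0)$.

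We may compute over $W$. Let $\overline L$ be the trace zero part of the $\co_F[1/p]$-order in \eqref{CD}, and write $j_1,j_2$ for the two $p$-adic components of $j\in\overline L$. By \cite[\S4.1]{H1}, the pullback of $\Y^\flat(\alpha)$ to $\Omega\times\Omega$ is the disjoint union of the $Z^\flat(j_1)\times Z^\flat(j_2)$ with $Q(j)=\alpha$. The complex $K$ is the Koszul complex on the equations of the two factors. So on a component of the special fiber, its Euler characteristic is the intersection number of the pullbacks of the line bundles $\co(Z^\flat(j_1))$ and $\co(Z^\flat(j_2))$.

This number is zero on an exceptional divisor, and so is $c_2(\N)$. On the strict transform of $\mathbb P_{\Lambda_1}\times\mathbb P_{\Lambda_2}$ it is $m_{\Lambda_1}(j_1)m_{\Lambda_2}(j_2)$, while $c_2(\N)$ has degree $m_{\Lambda_1}(0)m_{\Lambda_2}(0)$. By Lemma \ref{height lemma}, such a component contributes
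\[
\frac{\log p}{|\mathrm{Stab}_{\overline\Gamma}(\Lambda_1,\Lambda_2)|}\sum_{j\in\overline L}m_{\Lambda_1}(j_1)\,m_{\Lambda_2}(j_2)\,q^{Q(j)}.
\]
Expanding by \eqref{degree} completes the proof.
\end{proof}

\section{Hecke correspondences}\label{S:hecke}

\subsection{The action on special cycles}\label{SS:hecke}
Let $\mathcal P$ be the set of totally positive $\nu\in\co_F$ of prime norm with $\nu\equiv1\pmod{4Dd_F}$. Fix $\nu\in\mathcal P$. Its norm $p$ splits in $F$ and is prime to $2D$. The Hecke operator of index $\nu^2$, which we denote by $\T_\nu$, preserves $\mathcal A$. It replaces the Fourier coefficients $a(\alpha,v)$ by
\begin{equation}\label{shimura}
a(\nu^2\alpha,\nu^{-2}v)+\Big(\frac{-\alpha}{\nu}\Big)a(\alpha,v)+p\,a(\nu^{-2}\alpha,\nu^2v),
\end{equation}
where coefficients of nonintegral index are zero. See \cite[\S5]{Sh}; the calculation there does not use holomorphy. Let $\mathbb T$ be the polynomial algebra over $\Q$ on the symbols $\T_\nu$.

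Let $\mathcal T$ be the stack of $\co_B$-linear isogenies $\rho:A\to A'$ between objects of $\M$ such that $\rho^*\lambda'=\nu\lambda$. Its two projections $\pi_1,\pi_2$ to $\M$ are interchanged by $\rho\mapsto\rho'=\nu\rho^{-1}$. They are \'etale away from $p$, so $\mathcal T$ lifts to a correspondence on $\X$.

By Morita equivalence, $\pi_1$ classifies subgroups of order $p$ in a $p$-divisible group of height two and dimension one. By the Serre--Tate theorem, its local structure at $p$ is that of the modular curve of level $\Gamma_0(p)$ \cite{KM}. Thus $\pi_1$ and $\pi_2$ are finite flat of degree $p+1$, and $\mathcal T$ is regular. Its fiber at $p$ is the reduced union of two divisors. On one of them, $\mathcal T_{\mathrm{Fr}}$, the $\nu$-part of $\rho$ is the Frobenius, and $\pi_1$ maps $\mathcal T_{\mathrm{Fr}}$ isomorphically onto $\X_{\mathbb F_p}$. On the other the same holds for $\rho'$ and $\pi_2$.

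We let $\T_\nu$ act on arithmetic Chow groups by $\pi_{1*}\pi_2^*$. It is self-adjoint for the pairing \eqref{pairing}.

\begin{Prop}\label{equivariance}
For every $\alpha\in\co_F$,
\[
\T_\nu\widehat{\Y}(\alpha,v)=\widehat{\Y}(\nu^2\alpha,\nu^{-2}v)+\Big(\frac{-\alpha}{\nu}\Big)\widehat{\Y}(\alpha,v)+p\,\widehat{\Y}(\nu^{-2}\alpha,\nu^2v).
\]
Consequently $\Phi_{\T\LL}=\Phi_\LL|\T$ as formal series, for all $\T\in\mathbb T$.
\end{Prop}

\begin{proof}
Let $j\in M_2(\Q_p)$ have trace zero and $Q(j)\in\Z_p$. Write $\mathbf 1$ for the characteristic function of $M_2(\Z_p)$. The number of neighbors of $\Z_p^2$ stable under $j$ is
\begin{equation}\label{neighbors}
\mathbf 1(pj)+\Big(\frac{-Q(j)}p\Big)\mathbf 1(j)+p\,\mathbf 1(j/p).
\end{equation}
For integral $j$ this is the count of eigenlines modulo $p$. If $pj$ is integral and $j$ is not, then $j$ is $\GL_2(\Z_p)$-conjugate to $\left(\begin{smallmatrix}0&1/p\\-pQ(j)&0\end{smallmatrix}\right)$, which stabilizes exactly one neighbor. If $pj$ is not integral, no neighbor is stable.

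Suppose $\alpha\ne0$. The identity of Green currents follows by applying \eqref{neighbors} to the vectors of $\nu^{-1}L$ of norm $\alpha$. Over $\Z[1/p]$, the stacks $\pi_2^*\Y^\flat(\alpha)$, $\Y^\flat(\alpha)$ and $\Y^\flat(\nu^{-2}\alpha)$ are finite \'etale over $\Y^\flat(\nu^2\alpha)$, through the maps
\[
t\mapsto\rho't\rho,\qquad t\mapsto\nu t,\qquad t\mapsto\nu^2t.
\]
These maps identify the obstruction theories, since $\rho$ and $\nu$ induce isomorphisms on de Rham homology. Their degrees are related by \eqref{neighbors}. This proves the identity of virtual cycles away from $p$.

To extend it across $p$, it suffices to show that every $\Y(\alpha)$ is flat over $\Z_p$, for then neither side has a component in characteristic $p$. By the Serre--Tate theorem, a complete local ring of $\Y(\alpha)_W$ has the form
\[
W[[u_1]]/(f_1)\ \widehat\otimes_W\ W[[u_2]]/(f_2).
\]
Each factor is the deformation ring of a nonscalar endomorphism of a $p$-divisible group of height two and dimension one. Such an endomorphism does not extend to the universal deformation in characteristic $p$. This follows from Serre--Tate coordinates in the ordinary case, and from \cite{Ke} in the supersingular case. So $p\nmid f_k$, and the ring is flat.

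Now suppose $\alpha=0$. Over $\Z_p$ write $\N=\N'\oplus\N''$, where $\N'$ is the part at $\nu$. Consider an $\co_F$-linear map of such bundles which is an isometry over $\C$, is an isomorphism away from $p$ and on $\N''$, and vanishes along a vertical divisor $V$ on $\N'$. Writing $\widehat c_2$ as a product of first Chern classes, we see that the class of the target exceeds that of the source by $c_1(\N'')\cap[V]$.

Put $C=c_1(\N'')\cap[\X_{\mathbb F_p}]$. Multiplication by $\nu$ is such a map $\N_{\nu^2v}\to\N_v$, so
\[
\widehat{\Y}(0,v)=\widehat{\Y}(0,\nu^2v)+C.
\]
The rule $e\mapsto\rho e\rho'$ is such a map $\pi_1^*\N_{\nu^2v}\to\pi_2^*\N_v$. On $\N'$ it is the product of $\Lie(\rho)$ and $\rho'|_{\Fil}$, which are dual to each other under the polarizations. Since $\Lie(\rho)\Lie(\rho')=\nu$, each has divisor $\mathcal T_{\mathrm{Fr}}$. Hence $V=2\mathcal T_{\mathrm{Fr}}$. Pushing forward by $\pi_1$ gives
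\[
\T_\nu\widehat{\Y}(0,v)=(p+1)\widehat{\Y}(0,\nu^2v)+2C=\widehat{\Y}(0,\nu^{-2}v)+p\,\widehat{\Y}(0,\nu^2v).\qedhere
\]
\end{proof}

\subsection{The Picard group of the generic fiber}
Let $\mathfrak a$ be a fractional ideal of $F$, and let $a$ be a totally positive generator of $\mathfrak a^2$. The rule $(A,\lambda)\mapsto(A\otimes_{\co_F}\mathfrak a,a^{-1}\lambda)$ is an automorphism of $\X$. These automorphisms form a finite group $\mathsf W$, which commutes with $\mathbb T$. It preserves endomorphism rings, the bundle $\N_v$ and the Green currents, so it fixes every $\widehat{\Y}(\alpha,v)$. If $e$ denotes the average over $\mathsf W$, then
\begin{equation}\label{average}
\Phi_{e\LL}=\Phi_\LL.
\end{equation}

\begin{Prop}\label{cyclic}
The $\mathbb T$-module $e\,\Pic(\M_\Q)_\Q$ is generated by $e[\M_0]$.
\end{Prop}

The proof uses the following local fact.

\begin{Lem}\label{test vector}
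Let $k$ be a quadratic field extension of $\Q_p$. A $\GL_2(\Q_p)$-invariant linear form on an irreducible unramified representation of $\mathrm{PGL}_2(k)$ is zero if it kills the spherical vector.
\end{Lem}

\begin{proof}
Evaluating the form on translates of the spherical vector gives a function on the vertices of the tree of $\mathrm{PGL}_2(k)$. This function is $\GL_2(\Q_p)$-invariant, and is an eigenfunction of the adjacency operator. Write $\co_k=\Z_p[\zeta]$, with $\zeta$ a uniformizer if $k$ is ramified, and let $\mathfrak p$ be the maximal ideal. View the vertices as discs in $k$, and put $w_n=\zeta+\mathfrak p^n$ for $n\ge0$.

A vertex at distance $n$ from $w_0$ is $\GL_2(\Z_p)$-equivalent to a disc $b\zeta+\mathfrak p^n$ with $b\in\Z_p$. If $b\zeta\notin\mathfrak p^n$, divide by $b$. Otherwise divide by a power of $p$. In both cases the vertex is equivalent to some $w_i$ with $i\le n$. So if the function vanishes at $w_0,\dots,w_n$, the eigenvalue equation at $w_n$ shows that a positive multiple of its value at $w_{n+1}$ is zero. By induction it vanishes everywhere.
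\end{proof}

\begin{proof}[Proof of Proposition \ref{cyclic}]
The coarse quotient of $\M_\Q$ by $\mathsf W$ is the neutral component of the Shimura variety of $B^\times/F^\times$ with maximal level. Fix an isomorphism $\overline\Q_\ell\cong\C$. By \cite{MS} we have $H^1(\M(\C),\Q)=0$, so $e\,\Pic(\M_\Q)\otimes\overline\Q_\ell$ injects into the Galois invariants of
\[
e\,H^2(\M_{\overline\Q},\overline\Q_\ell(1))=U+\sum_\pi U_\pi.
\]
Here $U$ is spanned by the two invariant $(1,1)$-forms. The sum is over the cuspidal representations $\pi$ of $\mathrm{PGL}_2$ over $F$ of parallel weight $2$ and conductor $D\co_F$, and $U_\pi$ is the restriction of the $\pi$-part of the cohomology to the neutral component. Twisting $\pi$ by a quadratic character unramified at all finite places does not change $U_\pi$, so we take $\pi$ up to such twists.

\emph{Step 1: the summands have distinct systems of $\mathbb T$-eigenvalues.} The operator $\T_\nu$ acts on $U$ by $p+1$. It acts on $U_\pi$ by the Hecke eigenvalue of $\pi$ at $\nu$, which has smaller absolute value. Suppose that $\pi$ and $\pi'$ have the same eigenvalue for every $\nu\in\mathcal P$. By Chebotarev's theorem, their Galois representations have the same character over the narrow ray class field of conductor $4Dd_F$. These representations are irreducible on every open subgroup, because $\pi$ and $\pi'$ are special at the primes dividing $D$. Hence $\pi'=\pi\otimes\chi$ for a character $\chi$. Comparing central characters and local components shows that $\chi$ is quadratic and unramified at all finite places.

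It follows that the sum is direct, and is orthogonal for the cup product. It now suffices to prove the following for each summand: its Galois invariants have dimension at most one, and if they are nonzero then $\M_0$ pairs nontrivially with the summand. For then $e[\M_0]$ generates all the invariants over $\mathbb T\otimes\overline\Q_\ell$.

\emph{Step 2: the invariants.} The space $U$ is spanned by the Chern classes of the two summands of $\N$ over $F$, and these are interchanged by $\sigma$. So its invariants are spanned by the ample class $c_1(\N^\vee)$, which has positive degree on $\M_0$.

By Langlands \cite{La}, $U_\pi$ is a quotient of a four dimensional representation whose $L$-function is, at almost all places, the Asai $L$-function of $\pi$. At a split prime the Frobenius eigenvalues are $a^{\pm1}b^{\pm1}$, where $a^{\pm1}$ and $b^{\pm1}$ are the Satake parameters at the two places above it. Suppose that $U_\pi$ has nonzero invariants. Then $a=b^{\pm1}$ at almost all split primes, so $\pi\cong\pi^\sigma$. Thus $\pi$ is the base change of a non-dihedral representation $\pi_0$. The four dimensional representation then has two constituents: the irreducible symmetric square attached to $\pi_0$, and a character. So the invariants have dimension one and the character is trivial. The Asai $L$-function is then $L(s,\mathrm{Sym}^2\pi_0)\zeta(s)$, which has a pole at $s=1$.

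\emph{Step 3: the period.} By \cite{HLR}, this pole implies that the period integral over $\mathrm{PGL}_2(\Q)\backslash\mathrm{PGL}_2(\mathbb A)$ is nonzero on $\pi$. The archimedean place and the primes dividing $D$ split in $F$. Under these conditions the theorem of Jacquet and Lai \cite{JL} says that the period over $B_0^\times/\Q^\times$ is nonzero on the transfer $\pi^B$ of $\pi$ to $B^\times$.

Let $\phi\in\pi^B$ be a nonzero vector of weight $(2,-2)$ fixed by $\widehat{\co}_B^\times$. At each place of $\Q$, an invariant linear form which kills the local component of $\phi$ is zero. At a nonsplit prime this is Lemma \ref{test vector}. At a split place a nonzero invariant form is a duality between the two local factors. It is therefore nonzero on the product of the two fixed lines, or on the product of the lines of weights $2$ and $-2$. Changing one local component at a time, we conclude that the period of $\phi$ itself is nonzero.

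By strong approximation, this period is a multiple of the integral over $\M_0(\C)$ of the harmonic $(1,1)$-form attached to $\phi$. That form lies in $U_\pi$, and the proof is complete.
\end{proof}

\section{Modularity of the generating series}

\subsection{Proof of Theorem \ref{main}}
Let $\LL_0$ be $\co(\X_0)$ with any smooth metric, and put $G_1=-\log\|1\|^2$. By Proposition \ref{pullback} and \eqref{along},
\[
\Phi_{\LL_0}=\widehat\phi_F+\frac12\int G_1\Theta_\infty .
\]
Given $\LL$, Proposition \ref{cyclic} provides a $\T\in\mathbb T$ such that $e(\LL-\T\LL_0)\in\CH^1(\X)$ is trivial on the generic fiber. This class is then a rational combination of vertical divisors, plus a class $(0,G_2)$ with $G_2$ smooth. For $p\nmid D$ the only vertical prime divisor is the whole fiber, whose class is $(0,\log p^2)$. So
\[
e(\LL-\T\LL_0)=\sum_\E r_\E\,\co(\E)+(0,G_2),\qquad r_\E\in\Q,
\]
where $\E$ runs over the components of the fibers above $D$. By \eqref{average} and Proposition \ref{equivariance},
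\[
\Phi_\LL=\Phi_{\LL_0}|\T+\sum_\E r_\E\,\Phi_{\co(\E)}+\frac12\int G_2\Theta_\infty
\]
as formal series. Taking curvatures in Proposition \ref{equivariance} shows that $(\int G_1\Theta_\infty)|\T=\int(\T G_1)\Theta_\infty$. Together with Proposition \ref{vertical}, this proves \eqref{structure} with $G=\frac12(\T G_1+G_2)$. Every term on the right of \eqref{structure} is the convergent Fourier expansion of an element of $\mathcal A$. \qed

\subsection{Heights and the arithmetic theta lift}

\begin{proof}[Proof of Corollary \ref{heights}]
Let $\mu_1,\mu_2$ be the two pullbacks of $\mu$ to $\h^2$. Since $c_1(\LL)$ is harmonic, its coefficients of $\mu_1$ and $\mu_2$ are constants. They are equal because $\LL$ is defined over $\Q$, and their sum is zero by the degree condition. So $c_1(\LL)$ involves only $dz_1\wedge d\overline z_2$ and $dz_2\wedge d\overline z_1$.

By \eqref{star} we then have $\xi(x)\wedge c_1(\LL)=0$. Hence for $\alpha\ne0$ the coefficient of $q^\alpha$ in $\Phi_\LL$ is $h_\LL([\Y(\alpha)]^\vir)$, which is zero unless $\alpha\gg0$. The constant term is independent of $v$, because
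\[
\widehat c_2(\N_v)-\widehat c_2(\N_1)=(0,\ \mu_2\log v_1+\mu_1\log v_2)
\]
and $\mu_k\wedge c_1(\LL)=0$. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lift}]
Let $\mathrm{Num}$ be the quotient of $\CH^2(\X)\otimes\C$ by numerical equivalence. It is a space of linear forms on $\CH^1(\X)$. Let $\mathrm{Num}_0$ be the subspace of classes with zero curvature. This subspace embeds in the dual of $\Pic(\X)\otimes\C$, so it is finite dimensional.

Fix a class $\widehat z$ of nonzero degree on the generic fiber. For a smooth $(2,2)$-form $\eta$ compatible with complex conjugation, Green's operator gives a class $\widehat z(\eta)=c\,\widehat z+(0,g)$ with curvature $\eta$, depending linearly and continuously on $\eta$. The series $\widehat\theta-\widehat z(\Theta_\infty)$ has coefficients in $\mathrm{Num}_0$. By Theorem \ref{main} it converges to a modular form with values in $\mathrm{Num}_0$. By Lemma \ref{archimedean}, $\Theta_\infty$ is orthogonal to $f$. Hence $\widehat\Theta(f)$ is a well-defined element of $\mathrm{Num}_0$, and
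\[
\langle\widehat\Theta(f),\LL\rangle=\langle\Phi_\LL,f\rangle^{\mathrm{Pet}}.
\]
Taking $\LL=\LL_0$ gives $\adeg_{\X_0}\widehat\Theta(f)=\langle\widehat\phi_F,f\rangle^{\mathrm{Pet}}=L'(f,0,B_0)$.

Finally, suppose that $f$ is orthogonal to the theta series of Proposition \ref{vertical} and has eigenvalues $\lambda_f:\mathbb T\to\R$. The operators \eqref{shimura} are self-adjoint, so \eqref{structure} gives
\[
\langle\widehat\Theta(f),\LL\rangle=\lambda_f(\T)\,L'(f,0,B_0)
\]
for every $\LL$. Since we may take $\T=1$ for $\LL=\LL_0$, these numbers all vanish if and only if $L'(f,0,B_0)=0$.
\end{proof}

\end{document}
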